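\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,esint}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Alph{externaltheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Un}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\title{Energy minimizing prime knots in Riemannian three-spheres}
\author{Claude}
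\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Hara's scale-invariant knot energy is defined in any Riemannian manifold by measuring chords with the geodesic distance. O'Hara conjectured that on the round three-sphere it has a minimizer in every knot class. We prove this for all prime knot classes, and not only for the round metric but for every smooth Riemannian metric on $\Sp^3$. Composite classes are not covered. In hyperbolic space, by contrast, we show that no knot class contains a minimizer, not even a local one.

The main step is a strict inequality for connected sums, which prevents minimizing sequences from pulling tight. It is proved by tying a small knot into a curve of finite energy at a point where the renormalized potential of that curve is negative. No further regularity of the curve is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

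\subsection{Motivation}
Knot energies were introduced in order to single out an optimal shape in each knot class. For a rectifiable simple curve $\g$ in a Riemannian manifold $M$, O'Hara \cite{ohara91,ohara97} considered
\begin{equation}\label{eq:energy}
E_M(\g):=\int_\g\int_\g\Big(\frac1{d(x,y)^2}-\frac1{D(x,y)^2}\Big)\,dx\,dy .
\end{equation}
Here $d$ is the distance in $M$, $D$ is the distance along $\g$, and integration is with respect to arclength. In Euclidean space this is the \emph{M\"obius energy}, which we denote by $E$. A \emph{knot} is a rectifiable simple closed curve, and a \emph{knot class} is an ambient isotopy class of tame oriented knots. We write $[\g]$ for the class of $\g$ and $\Un$ for the trivial class. The infima of $E_M$ and $E$ over a class $\K$ are denoted by $\En_M(\K)$ and $\En(\K)$.

The basic facts in $\R^3$ are due to Freedman, He, and Wang.

\begin{externaltheorem}[Euclidean minimizers \cite{fhw,he}]\label{thm:fhw}
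\leavevmode
\begin{enumerate}
\item[\rm (i)] Let $\g\subset\R^3$ be a knot and $\iota$ a M\"obius transformation. Then $E(\iota\g)=E(\g)$ if $\iota\g\subset\R^3$, and $E(\iota\g\cap\R^3)=E(\g)-4$ if $\iota\g$ passes through $\infty$.
\item[\rm (ii)] $\En(\Un)=4$, and this value is attained by round circles.
\item[\rm (iii)] Every prime knot class contains a minimizer of $E$, and it is $C^\infty$.
\end{enumerate}
\end{externaltheorem}

The obstacle to existence is \emph{pull-tight}: a knotted subarc can shrink to a point at bounded energy. In $\R^3$ one enlarges that subarc again by a M\"obius transformation. This works for one prime summand only, and Kusner and Sullivan \cite{ks} conjectured that composite classes contain no minimizers.

O'Hara proposed two ways to restore existence; see \cite[Section~2.4]{ohara08}. One is to raise the exponent $2$ in \eqref{eq:energy}, and then minimizers exist in all knot classes of a compact manifold \cite{ohara97}. The other is to keep the critical exponent and change the ambient metric. He conjectured that $E_M$ has a minimizer in every knot class if $M$ is the round sphere $\Sp^3$ \cite[after Theorem~2.9]{ohara08}. Now pull-tight is again possible at bounded energy, while $E_M$ is no longer M\"obius invariant. We are not aware of any non-trivial knot class for which the conjecture had been verified.

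\subsection{Minimizers and the sign of the curvature}
Our main result proves the conjecture for prime knots. It does not require the metric to be round, or even conformally flat.

\begin{theorem}[Minimizing prime knots]\label{thm:main}
Let $M$ be the three-sphere with an arbitrary smooth Riemannian metric, and let $\K$ be a prime or the trivial knot class. Then $E_M$ attains its infimum on $\K$. In fact, every minimizing sequence, parametrized with constant speed on $\R/\Z$, has a subsequence converging uniformly to a minimizer in $\K$.
\end{theorem}

The geometric input is that every metric on $\Sp^3$ has a positive sectional curvature somewhere. Some condition of this kind is needed.

\begin{theorem}[No minimizers in hyperbolic space]\label{thm:hyp}
Every knot of finite energy in $\Hy^3$ can be deformed by a smooth isotopy along which $E_{\Hy^3}$ strictly decreases. For every knot class $\K$ one has $\En_{\Hy^3}(\K)=\En(\K)$, and this infimum is not attained.
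\end{theorem}

Together with Theorem~\ref{thm:fhw} this settles the existence problem for prime knots in the simply connected space forms: minimizers exist if and only if the curvature is non-negative.

\subsection{A strict inequality for connected sums}
If a summand $\K$ pulls tight on a knot $\sigma$, the expected limiting energy is $E_M(\sigma)+\En(\K)-4$. Whether one can do better is governed by the renormalized potential
\begin{equation}\label{eq:potential}
V_\sigma(x):=\int_\sigma\Big(\frac1{d(x,y)^2}-\frac1{D(x,y)^2}\Big)dy-\frac4{|\sigma|},\qquad x\in\sigma,
\end{equation}
which goes back to \cite{ohara91}. Here $|\sigma|$ is the length of $\sigma$, so that $\int_\sigma V_\sigma=E_M(\sigma)-4$.

\begin{theorem}[Strict connected sum inequality]\label{thm:strict}
Let $M$ be as in Theorem~\ref{thm:main}, and let $\sigma\subset M$ be a knot of finite energy with $V_\sigma<0$ on a set of positive length. This holds in particular if $E_M(\sigma)<4$. Then for every prime knot class $\K$,
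\[
\En_M([\sigma]\#\K)<E_M(\sigma)+\En(\K)-4 .
\]
\end{theorem}

For example, a great circle in the round sphere has energy zero, so $\En_{\Sp^3}(\K)<\En(\K)-4$.

We do not settle O'Hara's conjecture for composite knots. Our argument would need a point of negative potential on a \emph{knotted} minimizer, and we see no reason for such a point to exist. We also do not discuss the regularity of minimizers beyond what finite energy provides.

\subsection{Strategy and outline of the paper}
Excluding a loss of compactness by a strict energy inequality is a familiar scheme. It is used by Aubin \cite{aubin} for the Yamabe problem, and in the form of a connected sum inequality by Bauer and Kuwert \cite{bk} for Willmore surfaces.

Section~\ref{sec:arcs} collects formulas for the energy of arcs and shows that $\En_M(\Un)<4$. In Section~\ref{sec:tight} we prove that a prime class can be lost in the limit only by pulling tight at one point, where it reappears after a blow-up. Our treatment of concentration points follows Blatt, Gilsbach, Reiter, and von der Mosel \cite[Section~7]{bgrm}, who exclude pull-tight in $\R^3$ by a rotational symmetry.

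Sections~\ref{sec:tie} and~\ref{sec:strict} contain the proof of Theorem~\ref{thm:strict}. We insert a small copy of an optimal long knot into $\sigma$ near a point $x$. If this adds length $m$, the interaction with the rest of the curve contributes about $2mV_\sigma(x)<0$. The difficulty is that $\sigma$ need not be $C^1$, and straightening it near $x$ could cost more than is gained. So we keep the oscillations of the tangent of $\sigma$ and rotate them along the inserted knot. The leading error is linear in these oscillations. It becomes non-positive when averaged over two positions of the knot that differ by a half-turn. Theorems~\ref{thm:main} and~\ref{thm:hyp} are proved in Section~\ref{sec:proofs}.

\section{The energy of arcs and of small circles}\label{sec:arcs}

For a function $f$ on an interval or a circle we set
\[
[f]^2:=\iint\frac{|f(u)-f(w)|^2}{|u-w|^2}\,du\,dw,\qquad \|f\|_\A:=\|f\|_{L^\infty}+[f].
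\]
The scalar functions with $\|f\|_\A<\infty$ form a Banach algebra. A curve $\g$ is \emph{$\Lambda$-bilipschitz} if $\Lambda^{-1}|s-t|\le|\g(s)-\g(t)|\le\Lambda|s-t|$, with the periodic distance if $\g$ is closed.

\begin{externaltheorem}[Energy space \cite{ohara92,blatt,gvdm}]\label{thm:space}
A family of arclength parametrized knots $\g$ in $\R^N$ has bounded M\"obius energy if and only if it is uniformly bilipschitz and the seminorms $[\g']$ are bounded.
\end{externaltheorem}

In particular, a family of bounded energy in a compact set keeps bounded energy under a smooth change of coordinates.

We always write $J=[s,t]$ and $h=t-s$. We let $\bar f$ be the mean of $f$ over $J$, and
\[
\Var_Jf:=\fint_J|f-\bar f|^2=\frac12\fint_J\fint_J|f(u)-f(w)|^2\,du\,dw\le\tfrac12[f|_J]^2 .
\]
For an arclength parametrized arc $\g$ one has $|\g(t)-\g(s)|^2=h^2(1-\Var_J\g')$. Therefore
\begin{equation}\label{eq:F}
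E(\g)=2\iint_{s<t}\frac{F(\Var_J\g')}{h^2}\,ds\,dt,\qquad F(q):=\frac q{1-q}.
\end{equation}
For $u<w$ the integral of $h^{-4}$ over $\{s<u,\ t>w\}$ is $\frac16(w-u)^{-2}$. By Fubini's theorem, all $f\ge0$ satisfy
\begin{equation}\label{eq:fubini}
\iint_{s<t}\Big(\fint_J\fint_Jf(u,w)\,du\,dw\Big)\frac{ds\,dt}{h^2}\le\iint\frac{f(u,w)}{|u-w|^2}\,du\,dw .
\end{equation}

\begin{lemma}[Smooth dependence]\label{lem:smooth}
Let $\g$ be a $\Lambda$-bilipschitz arc in $\R^N$ with $\|\g'\|_\A\le\Lambda$. Then $v\mapsto E(\g+\int v)$ is of class $C^2$ on a ball $\|v\|_\A<c(\Lambda)$, and its first two derivatives are bounded by $C(\Lambda)$.
\end{lemma}

\begin{proof}
Put $z:=\g'+v$ and $n:=z/|z|$. The energy of the perturbed arc is
\[
\iint_{s<t}\frac{|z(s)||z(t)|}{\big(\fint_J|z|\big)^2\,\big|\fint_Jz\big|^2}
\Big(\fint_J\fint_J|z(u)||z(w)|\,|n(u)-n(w)|^2\,du\,dw\Big)\frac{ds\,dt}{h^2}.
\]
The weight multiplying $|n(u)-n(w)|^2$ depends smoothly on $v$ as a bounded function of $(s,t,u,w)$. The map $v\mapsto n$ is smooth with respect to $\|\cdot\|_\A$, as one sees by expanding
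$|z|^{-1}=|\g'|^{-1}\big(1+(2\g'\cdot v+|v|^2)/|\g'|^2\big)^{-1/2}$ in a power series. In both cases the bounds depend only on $\Lambda$. By \eqref{eq:fubini} the energy is a bounded trilinear expression in the weight and two copies of $n$.
\end{proof}

The next two lemmas hold in every Riemannian manifold.

\begin{lemma}[Renormalization]\label{lem:renorm}
If a knot $\g:\R/\ell\Z\to M$ has positive Lipschitz continuous speed $\lambda$, then
\[
E_M(\g)=4+\lim_{\delta\to0}\Big(\iint_{|s-t|>\delta}\frac{\lambda(s)\lambda(t)}{d(\g(s),\g(t))^2}\,ds\,dt-\frac{2\ell}\delta\Big).
\]
\end{lemma}

\begin{proof}
Integrating first in $t$ gives
\[
\iint_{|s-t|>\delta}\frac{\lambda(s)\lambda(t)}{D^2}\,ds\,dt=\int_0^\ell\frac{\lambda(s)+\lambda(s+\delta)}{\int_s^{s+\delta}\lambda}\,ds-4 .
\]
The last integrand differs from $2/\delta$ by a bounded function, which tends to zero wherever $\lambda$ is differentiable. Dominated convergence finishes the proof.
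\end{proof}

\begin{lemma}[Replacing an arc]\label{lem:replace}
Let $\sigma\subset M$ be a knot of finite energy, $\alpha$ a proper subarc, and $\alpha_0$ a closed subarc of the interior of $\alpha$. Suppose that replacing $\alpha_0$ by an arc $\tilde\alpha_0$ turns $\alpha$ into $\tilde\alpha$ and $\sigma$ into a knot $\tilde\sigma$. With $U(x):=\int_{\sigma\setminus\alpha}d(x,y)^{-2}dy$,
\begin{equation}\label{eq:replace}
E_M(\tilde\sigma)-E_M(\sigma)=E_M(\tilde\alpha)-E_M(\alpha)-2\log\frac{|\tilde\alpha|}{|\alpha|}+2\int_{\tilde\alpha_0}U-2\int_{\alpha_0}U .
\end{equation}
The same holds if $\sigma$ is a straight line in $\R^3$.
\end{lemma}

\begin{proof}
On an arc, $\iint_{D>\delta}D^{-2}=2|\alpha|/\delta-2-2\log(|\alpha|/\delta)$. Insert this into Lemma~\ref{lem:renorm} for the arclength parametrizations. Of the pairs not contained in $\alpha$, only those with one point in $\alpha_0$ are affected by the replacement, and they yield the integrals of $U$. For a line, do the same computation on a long segment and let its length tend to infinity.
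\end{proof}

From now on $M$ is the three-sphere with a smooth metric, embedded isometrically in some $\R^N$ by Nash's theorem. Since $|x-y|\le d(x,y)\le|x-y|+C|x-y|^3$, we have
\begin{equation}\label{eq:k}
E_M(\g)=E(\g)-\int_\g\int_\g k,\qquad k(x,y):=\frac1{|x-y|^2}-\frac1{d(x,y)^2}\in[0,C].
\end{equation}

\begin{lemma}[Small arcs]\label{lem:small}
Let $x_0\in M$, identify $T_{x_0}M$ isometrically with $\R^3$, and set $\Phi_\rho(y):=\exp_{x_0}(\rho y)$. If $\g$ is a $\Lambda$-bilipschitz arc in the ball $B_2\subset\R^3$ with $\|\g'\|_\A\le\Lambda$, then for small $\rho$
\[
|E_M(\Phi_\rho\circ\g)-E(\g)|\le C(\Lambda,M)\,\rho^2 .
\]
\end{lemma}

\begin{proof}
Split $\R^N=T_{x_0}M\oplus\R^{N-3}$. The second derivative of $\exp_{x_0}$ at the origin is normal to $M$. Hence $\rho^{-1}(\Phi_\rho\circ\g)'=(\g'+v_1,v_2)$ with $\|v_1\|_\A\le C\rho^2$ and $\|v_2\|_\A\le C\rho$. The energy is even in $v_2$, so Lemma~\ref{lem:smooth} gives $E(\Phi_\rho\circ\g)=E(\g)+O(\rho^2)$. The integral of $k$ in \eqref{eq:k} is also $O(\rho^2)$.
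\end{proof}

\begin{lemma}[Small circles]\label{lem:circle}
$\En_M(\Un)<4$.
\end{lemma}

\begin{proof}
As $M$ is compact and simply connected, the Cartan--Hadamard theorem provides orthonormal tangent vectors $e_1,e_2$ spanning a plane of sectional curvature $\kappa>0$. Let $c_r(t):=\exp(r\cos t\,e_1+r\sin t\,e_2)$ and $\vartheta:=(t-s)/2$. The standard expansions in normal coordinates read
\[
|c_r'|=r\big(1-\tfrac\kappa6r^2+O(r^3)\big),\qquad
d(c_r(s),c_r(t))^2=4r^2\sin^2\vartheta\,\big(1-\tfrac\kappa3r^2\cos^2\vartheta+O(r^3)\big).
\]
Thus
\[
\frac{|c_r'(s)||c_r'(t)|}{d(c_r(s),c_r(t))^2}=\frac{1+w_r(s,t)}{4\sin^2\vartheta},\qquad w_r=-\tfrac\kappa3r^2\sin^2\vartheta+O(r^3).
\]
The function $w_r(s,t)$ is smooth in all three variables up to $r=0$. It is symmetric in $s,t$ and vanishes for $s=t$, so the remainder is in fact $O(r^3\sin^2\vartheta)$. Applying Lemma~\ref{lem:renorm} to $c_r$ and to the Euclidean unit circle, we obtain $E_M(c_r)=4-\frac{\pi^2}3\kappa r^2+O(r^3)$.
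\end{proof}

\section{Mollification and pull-tight}\label{sec:tight}

Fix a smooth even probability density $\psi$ supported in $[-1,1]$. For a closed curve $\g$ and a function or constant $r\ge0$ let
\[
\g_r(s):=\int\g\big(s+r(s)z\big)\psi(z)\,dz .
\]
Mollification is used in \cite[Section~3]{brsv} to study knot classes of curves of finite energy. We need a version with variable radius. Its proof is a flow argument in the spirit of Reifenberg \cite{reifenberg}.

\begin{lemma}[Mollification preserves the knot class]\label{lem:mollify}
For $\Lambda\ge1$ and $A:=6\Lambda^2$ there is $\delta=\delta(\Lambda)>0$ with the following property. Let $\g:\R/\ell\Z\to\R^3$ be $\Lambda$-bilipschitz and let $r:\R/\ell\Z\to[0,\frac\ell{4A}]$ be $\delta$-Lipschitz. Assume that $\Var_J\g'\le\delta^2$ for all $s$ and all intervals $J\subset[s-Ar(s),s+Ar(s)]$. Then $\g_r$ is $2\Lambda$-bilipschitz, and it is carried to $\g$ by an ambient isotopy that moves no point by more than $\rho:=\max r$.
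\end{lemma}

\begin{proof}
Let $0<t\le1$ and consider parameters $s,s'$ with $r(s)\ge r(s')$. We have $|\g_{tr}-\g|\le\Lambda tr$. So if $|s-s'|\ge4\Lambda^2tr(s)$, the corresponding chords of $\g_{tr}$ and $\g$ differ by at most $|s-s'|/(2\Lambda)$. Otherwise, for small $\delta$, we have $\frac12r(s)\le r\le2r(s)$ between $s$ and $s'$. There $\g_{tr}'$ differs by at most $C\delta$ from the mean of $\g'$ over $[s-Atr(s),s+Atr(s)]$, and the norm of this mean lies in $[\Lambda^{-1},\Lambda]$. Hence $\g_{tr}$ is $2\Lambda$-bilipschitz if $\delta$ is small.

The velocity of this family is
\[
v_t(s):=\partial_t\g_{tr}(s)=r\int\g'(s+trz)\,z\psi(z)\,dz=-\frac1t\int\g(s+trz)\,(z\psi)'(z)\,dz .
\]
Since $z\psi$ and $(z\psi)'$ have integral zero, the variance bound gives $|v_t|\le C\delta\rho$ and $|v_t'|\le C\delta/t$. By the bilipschitz estimate, $v_t$ is a $C\delta/t$-Lipschitz vector field on the image of $\g_{tr}$. Extend each component to $\R^3$ by the formula $\min_s\big(v^j_t(s)+\frac{C\delta}t|x-\g_{tr}(s)|\big)$, and truncate at $\pm C\delta\rho$. For small $\delta$ this gives a vector field $Z_t(x)$, continuous in $(t,x)$, with $|Z_t|\le\rho$ and $\Lip Z_t\le\frac1{2t}$.

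Let $H_t$ be its flow, with $H_1=\Id$. Then $H_t\circ\g_r=\g_{tr}$, and as $t\to0$ the maps $H_t$ converge to a map $H_0$ with $|H_0-H_t|\le\rho t$. By Gronwall's inequality,
\[
|H_0(x)-H_0(y)|\ge|H_t(x)-H_t(y)|-2\rho t\ge\sqrt t\,|x-y|-2\rho t .
\]
For $x\ne y$ this is positive when $t$ is small. So $H_0$ is a continuous injection at bounded distance from the identity, hence a homeomorphism of $\R^3$, and $H_0\circ\g_r=\g$.
\end{proof}

If $\g$ has finite energy, then $\Var_J\g'\to0$ uniformly as $|J|\to0$. So $\g$ is tame, and $[\g_\rho]=[\g]$ for all small constants $\rho$.

Let $\K$ be prime. A \emph{$\K$-ball} for a tame knot is a tame closed ball in $\R^3$ whose boundary the knot crosses exactly twice, splitting off a connected summand of class $\K$ on the inside. We use two consequences of the prime decomposition theorem \cite[Chapter~7]{bz}. A knot of class $\K$ does not have two disjoint $\K$-balls. Moreover, a fixed tame knot has no $\K$-balls of arbitrarily small diameter, because it is locally unknotted.

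\begin{lemma}[Loss of a prime class]\label{lem:loss}
Let $\K$ be prime or trivial. Let $\beta_n:\R/\Z\to\R^3$ be knots of class $\K$, with constant speed and bounded energy, converging uniformly to a non-constant curve $\beta$. Then $\beta$ is a knot of finite energy. If $[\beta]\ne\K$, then $\K$ is prime, $[\beta]=\Un$, and a subsequence of $(\beta_n)$ has $\K$-balls shrinking to a point.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:space}, the curves $\beta_n$ and $\beta$ are $\Lambda$-bilipschitz for some $\Lambda$, and $[\beta_n']$ is bounded. Hence $\beta_n'\to\beta'$ in $L^2$, and $\beta$ has constant speed and finite energy. Take $A$ and $\delta$ from Lemma~\ref{lem:mollify}.

As in \cite[Section~7]{bgrm}, we pass to a subsequence for which the measures $\mu_n$ with densities $|\beta_n'(u)-\beta_n'(w)|^2/|u-w|^2$ converge weakly to a finite measure $\mu$. The set $S$ of parameters $s$ with $\mu(\{(s,s)\})\ge\delta^2$ is finite. By compactness, $\mu(J\times J)<\delta^2$ for all sufficiently short closed intervals $J$ disjoint from $S$.

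Fix a small $\rho>0$ and put $A':=3A+2/\delta$. Choose a $\delta$-Lipschitz function $r$ with values in $[0,\rho]$ which vanishes within distance $3A\rho$ of $S$ and equals $\rho$ at distance at least $A'\rho$ from $S$. There are finitely many closed intervals of length $4A\rho$, disjoint from $S$, such that each interval $[s-A\rho,s+A\rho]$ with $r(s)>0$ lies in one of them. Therefore Lemma~\ref{lem:mollify} applies to $\beta_n$ and $r$ for large $n$, and $(\beta_n)_r$ has class $\K$.

For $s_i\in S$ let $B_i$ be the closed ball of radius $4\Lambda A'\rho$ about $\beta_\rho(s_i)$. For small $\rho$ these balls are disjoint. Each meets $\beta_\rho$ in a single, almost straight arc, since $\beta_\rho$ is $2\Lambda$-bilipschitz and the oscillation of $\beta_\rho'$ on intervals of length $C\rho$ tends to zero with $\rho$. Now $(\beta_n)_\rho\to\beta_\rho$ in $C^1$. So for large $n$ the knot $(\beta_n)_\rho$ has class $[\beta]$ and meets each $B_i$ in one unknotted arc. The knot $(\beta_n)_r$ differs from it only in the interiors of these balls. Consequently
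\[
\K=[\beta]\#\K_{n,1}\#\cdots\#\K_{n,|S|},
\]
where $\K_{n,i}$ is the summand in $B_i$. If $[\beta]\ne\K$, it follows that $\K$ is prime, that $[\beta]=\Un$, and that some $B_i$ is a $\K$-ball for $(\beta_n)_r$. The isotopy of Lemma~\ref{lem:mollify} turns it into a $\K$-ball for $\beta_n$ of diameter at most $C\rho$. Let $\rho\to0$ and take a diagonal subsequence.
\end{proof}

\begin{proposition}[Recovering the class by a blow-up]\label{prop:bubble}
If $[\beta]\ne\K$ in Lemma~\ref{lem:loss}, there are parameters $s_n$ and scales $\epsilon_n\to0$ such that a subsequence of the curves
\[
\eta_n(s):=\epsilon_n^{-1}\big(\beta_n(s_n+\epsilon_ns)-\beta_n(s_n)\big)
\]
converges locally uniformly to a bilipschitz curve $\eta:\R\to\R^3$ whose closure in $\R^3\cup\{\infty\}$ has class $\K$.
\end{proposition}

\begin{proof}
Along the subsequence of Lemma~\ref{lem:loss}, let $\epsilon_n>0$ be the infimum of the diameters of all $\K$-balls for $\beta_n$. Choose a $\K$-ball of diameter at most $2\epsilon_n$, and a point $\beta_n(s_n)$ in it. Then $\eta_n$ has a $\K$-ball $B_n\subset\overline{B_2(0)}$, and it has none of diameter less than $1$. A subsequence converges to a bilipschitz curve $\eta$.

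Pick $z\notin\eta(\R)$ with $|z|\ge3$, and an orientation preserving M\"obius transformation $\iota$ with $\iota(z)=\infty$. The knots $\iota\eta_n$ have bounded energy and converge as sets to $\hat\eta:=\iota(\eta(\R)\cup\{\infty\})$. By Theorem~\ref{thm:space} their constant speed parametrizations subconverge uniformly.

Suppose that $[\hat\eta]\ne\K$. By Lemma~\ref{lem:loss} there are $\K$-balls for $\iota\eta_n$ shrinking to a point $w$. If $w\ne\iota(\infty)$, their preimages are $\K$-balls for $\eta_n$ whose diameters tend to zero. If $w=\iota(\infty)$, they are eventually disjoint from the $\K$-balls $\iota(B_n)$. Both cases are impossible.
\end{proof}

\section{Tying a knot into a rough arc}\label{sec:tie}

Fix a prime class $\K$ and a unit vector $e\in\R^3$. In this section all constants depend only on $\K$. For small $\eps>0$ let
\[
p(s):=\frac{\eps^2}{(\eps+|s|)^2}.
\]
We first construct an almost optimal long knot of size $\eps$ with straight ends.

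\begin{lemma}[Model knots]\label{lem:model}
For small $\eps$ there are an arclength parametrized $C$-bilipschitz curve $\eta:\R\to\R^3$ with closure of class $\K$, a number $m\in[\eps/C,C\eps]$, and a Lipschitz map $P:\R\to SO(3)$ with the following properties, where $\phi(s):=\sgn(s)\max\{|s|-\frac m2,0\}$.
\begin{enumerate}
\item[\rm (a)] $E(\eta)\le\En(\K)-4+C\eps^4$.
\item[\rm (b)] $\eta'=Pe$, \ $|P-\Id|\le Cp$, \ and $|P'(s)|\le Cp(s)/(\eps+|s|)$.
\item[\rm (c)] $P(s)=\Id$ and $\eta(s)=\phi(s)e$ for $|s|\ge\frac14$.
\item[\rm (d)] $|\eta(s)-\phi(s)e|\le C\eps^2/(\eps+|s|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth minimizer of $E$ in $\K$. After a M\"obius transformation it passes through $0$ with tangent $e$ and curvature zero. After a dilation it contains a graph $\{te+f(t):|t|\le1\}$ of small slope, where $f\perp e$ and $|f^{(j)}(t)|\le C|t|^{3-j}$ for $j\le2$.

Replace $f$ by $f_\eps(t):=\chi(t/\eps)f(t)$, where $\chi$ is smooth, vanishes on $[-8,8]$, and equals $1$ outside $[-16,16]$. Then $f_\eps$ obeys the same bounds, and $v:=f_\eps'-f'$ satisfies $\|v\|_\A\le C\eps^2$. For perturbations supported in $[-\frac12,\frac12]$, the energy of the knot is a $C^2$ function of $v$ by Lemmas~\ref{lem:smooth} and~\ref{lem:replace}. It has a local minimum at $v=0$, because small Lipschitz perturbations preserve the knot class. So the new knot has energy at most $\En(\K)+C\eps^4$.

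Let $\eta$ be its image under $x\mapsto-\eps x/|x|^2$. Theorem~\ref{thm:fhw}(i) gives (a). The curve $\eps^{-1}\eta$ is a small Lipschitz perturbation of the two ends of a fixed bilipschitz curve, so it is uniformly bilipschitz. The inversion sends a unit tangent $n$ at $x$ to $-n+2(n\cdot x)x/|x|^2$. Together with the bounds on $f_\eps$ this yields
\[
|\eta'-e|\le\frac{C\eps^2}{(\eps+|\eta|)^2},\qquad|\eta''|\le\frac{C\eps^2}{(\eps+|\eta|)^3}.
\]
Hence $m:=\int_\R(1-\eta'\cdot e)\le C\eps$. The image of the unmodified part of the minimizer contributes at least $\eps/C$ to $m$.

Both ends of $\eta$ are the rays $\{\pm te:t\ge\frac18\}$. We shift the parameter so that $\eta=\phi e$ on them. Then $|s-\eta(s)\cdot e|\le\frac m2$, and $\eps+|\eta(s)|$ is comparable to $\eps+|s|$. On the image of the graph let $P$ be the smallest rotation taking $e$ to $\eta'$. The rest of $\eta$ is a rescaled copy of a fixed smooth arc, over which we extend $P$ by a fixed lift of the tangent. This gives (b) and (c). Finally (d) follows by integrating $|\eta'-\phi'e|\le Cp$ from the nearer end.
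\end{proof}

Let $Q$ be the half-turn about $\R e$. We put $\eta_+:=\eta$, $P_+:=P$, $\eta_-:=Q\eta$, and $P_-:=QPQ$. Both pairs $(\eta_\pm,P_\pm)$ satisfy (a)--(d). Let $I:=[-1-\frac m2,1+\frac m2]$, so that $\phi(I)=[-1,1]$.

\begin{proposition}[Insertion]\label{prop:insert}
Let $\sigma(t)=te+\zeta(t)$, $|t|\le1$, be an arclength parametrized arc with $\zeta(0)=0$. Set $W(u):=\int_{-1}^1|\zeta'(u)-\zeta'(w)|^2|u-w|^{-2}dw$, and assume for some $\omega\in(0,1]$ that
\begin{equation}\label{eq:good}
\int_{-1}^1\frac{|\zeta'(u)|^2}{u^2}\,du\le\omega\eps,\qquad\fint_{-r}^rW\le\eps\quad\text{for all }r\in(0,1].
\end{equation}
Let $\tau:=(\zeta\circ\phi)'$. If $\eps$ is small, there are $C$-bilipschitz arcs $\g_\pm:I\to\R^3$ with $\|\g_\pm'\|_\A\le C$ and $\g_\pm=\sigma\circ\phi$ for $|s|\ge\frac14$, such that
\begin{gather}
|\g_\pm-\eta_\pm-\zeta\circ\phi|+|\g_\pm'-P_\pm(e+\tau)|\le C\sqrt\omega\,\eps^2,\label{eq:close}\\
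\tfrac12\big(E(\g_+)+E(\g_-)\big)\le E(\sigma)+E(\eta|_I)+C\sqrt\omega\,\eps^2 .\label{eq:insert}
\end{gather}
\end{proposition}

\begin{proof}
Note that $|e+\tau|=1$, and that $\tau=0$ on $[-\frac m2,\frac m2]$. For a unit vector field $T$ on $I$ let $E[T]$ denote the energy of an arc with tangent $T$.

\emph{Step 1. Inserting a straight segment.}
Define $\hat W$ like $W$, with $\tau$ and $I$ in place of $\zeta'$ and $[-1,1]$. As $\phi$ is $1$-Lipschitz, we have $\hat W(u)\le\omega\eps$ for $|u|<\frac m2$, and
$\hat W(u)\le W(\phi(u))+m|\tau(u)|^2/\phi(u)^2$ for $|u|>\frac m2$. The weight $p$ is even, decreasing in $|s|$, and has integral $2\eps$. So \eqref{eq:good} implies
\begin{equation}\label{eq:tau}
\int_I\frac{|\tau(u)|^2}{(\eps+|u|)^2}\,du\le\omega\eps,\qquad[\tau]^2=\int_I\hat W\le C\eps,\qquad\int_Ip\,\hat W\le C\eps^2 .
\end{equation}
In particular all variances of $\tau$ and of $\zeta'$ are $O(\eps)$.

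Let $J':=\phi(J)$ have length $h'$. If $J$ contains $[-\frac m2,\frac m2]$, then $\Var_J\tau\le\Var_{J'}\zeta'+m(h')^{-2}\int_{J'}|\zeta'|^2$. If exactly one endpoint of $J$ lies in $[-\frac m2,\frac m2]$, then $\Var_J\tau\le(h')^{-1}\int_{J'}|\zeta'|^2$. Insert these bounds into \eqref{eq:F} and use $h\ge h'$. By Fubini's theorem each of the two error terms is at most $Cm\int|\zeta'|^2u^{-2}du$. Hence
\begin{equation}\label{eq:segment}
E[e+\tau]\le E(\sigma)+C\omega\eps^2 .
\end{equation}

\emph{Step 2. Two error densities.}
For $J=[s,t]\subset I$ put $R:=\eps+|s|+|t|\ge h$ and
\[
X:=\frac{h^2}{R^2}\fint_J(p+\bar p)|\tau|^2,\qquad Y:=\fint_J(p+\bar p)|\tau-\bar\tau|^2 .
\]
If $h\le R/4$, then $R/4\le\eps+|u|\le R$ on $J$, so $p$ is comparable to $\eps^2/R^2$ there. If $h>R/4$, then $\bar p\le2\eps/h$. In both cases $\bar p\le C\eps/R$.

For $u\in J$ we have $R\ge\frac12(\eps+|u|+h)$. The left endpoints of the intervals of length $h$ containing $u$ form a set of measure at most $h$. Therefore
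\begin{equation}\label{eq:X}
\iint_{s<t}\frac X{h^2}\le C\int_I|\tau(u)|^2\int_0^\infty\Big(\frac{p(u)}{(\eps+|u|+h)^2}+\frac\eps{(\eps+|u|+h)^3}\Big)dh\,du\le C\omega\eps^2,
\end{equation}
where we used $p(u)\le\eps/(\eps+|u|)$ and \eqref{eq:tau}. If $h>R/4$, then $Y\le CX$. If $h\le R/4$, then $Y\le C\fint_J\fint_Jp(u)|\tau(u)-\tau(w)|^2\,du\,dw$. Now \eqref{eq:fubini}, \eqref{eq:tau}, and \eqref{eq:X} give
\begin{equation}\label{eq:Y}
\iint_{s<t}\frac Y{h^2}\le C\eps^2 .
\end{equation}

\emph{Step 3. Rotating the tangent.}
Write $T_\pm:=P_\pm(e+\tau)=a_\pm+b_\pm$ with $a_\pm:=\eta_\pm'$ and $b_\pm:=P_\pm\tau$. For fixed $J$ set
\[
x:=\Var_Ja_\pm,\quad y:=\Var_J\tau,\quad c_\pm:=\fint_J(a_\pm-\bar a_\pm)\cdot b_\pm,\quad\Delta_\pm:=\Var_Jb_\pm-y .
\]
The number $x$ does not depend on the sign, and $\Var_JT_\pm=x+y+2c_\pm+\Delta_\pm$. We omit the sign in the following estimates.

Let $P_*$ be the value of $P$ at an endpoint of $J$ of largest modulus. Then
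\[
|P-P_*|\le C\frac hR\,p\quad\text{on }J .
\]
This follows from the bound on $P'$ if $h\le R/4$, and from the bound on $P-\Id$ otherwise. In particular $|a-\bar a|\le C\frac hR(p+\bar p)$. Using $p\le1$, $|\tau|\le2$, and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:xc}
x+|c|\le C\frac hR\,\bar p,\qquad c^2\le CX,\qquad(x+|c|)\,y\le C\sqrt{XY}.
\end{equation}
For the last inequality note that $\bar py\le Y$ and $\frac{h^2}{R^2}\bar py\le X$. Next, $b=P_*\tau+(P-P_*)\tau$ and $\Var_J(P_*\tau)=y$. Hence
\begin{equation}\label{eq:Delta}
|\Delta|\le C\frac hR\fint_Jp\,|\tau||\tau-\bar\tau|+CX\le C\big(\sqrt{XY}+X\big).
\end{equation}

The same splitting and \eqref{eq:tau} give $\Var_Jb\le2y+CX\le C\eps$. Since $\eta$ is uniformly bilipschitz, $x$ is bounded away from $1$. So for small $\eps$ both $x+y$ and $\Var_JT$ are bounded away from $1$. In particular, the arcs with tangents $T_\pm$ are uniformly bilipschitz. Taylor's formula, $F(0)=0$, \eqref{eq:xc}, and \eqref{eq:Delta} now yield
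\begin{align*}
F(\Var_JT_\pm)&\le F(x)+F(y)+2F'(x)c_\pm+C\big(xy+|c_\pm|y+c_\pm^2+|\Delta_\pm|\big)\\
&\le F(x)+F(y)+2F'(x)c_\pm+C\big(\sqrt{XY}+X\big).
\end{align*}

It remains to deal with $c_\pm$. From $|e+\tau|=1$ we get $\tau+Q\tau=2(\tau\cdot e)e=-|\tau|^2e$. With $a=a_+$ this gives
\[
c_++c_-=\fint_J(a-\bar a)\cdot P(\tau+Q\tau)=-\fint_J|\tau|^2(1-a\cdot\bar a)\le0 .
\]
As $F'>0$, these terms can be dropped after averaging over the two signs. Integrating, and using \eqref{eq:X}, \eqref{eq:Y}, and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:mix}
\tfrac12\big(E[T_+]+E[T_-]\big)\le E(\eta|_I)+E[e+\tau]+C\sqrt\omega\,\eps^2 .
\end{equation}

\emph{Step 4. Matching the ends.}
The field $T_\pm$ is the derivative of $\eta_\pm+\zeta\circ\phi+\xi_\pm$, where $\xi_\pm(s):=\int_{-1/4}^s(P_\pm-\Id)\tau$. This function vanishes for $s\le-\frac14$ and is constant for $s\ge\frac14$. By \eqref{eq:tau},
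\[
|\xi_\pm|\le C\Big(\int_\R p(u)^2(\eps+|u|)^2du\Big)^{1/2}(\omega\eps)^{1/2}\le C\sqrt\omega\,\eps^2 .
\]
Choose a smooth $\chi$ with $\chi=0$ for $s\le-\frac14$ and $\chi=1$ for $s\ge\frac14$, and define
\[
\g_\pm:=\eta_\pm+\zeta\circ\phi+\xi_\pm-\chi\,\xi_\pm(1).
\]
These arcs agree with $\sigma\circ\phi$ for $|s|\ge\frac14$ and satisfy \eqref{eq:close}. We have $[P]^2\le C\|P-\Id\|_{L^2}\|P'\|_{L^2}\le C$, so $\|T_\pm\|_\A\le C$. By Lemma~\ref{lem:smooth} the correction changes the energy by $O(\sqrt\omega\,\eps^2)$. Thus \eqref{eq:insert} follows from \eqref{eq:segment} and \eqref{eq:mix}.
\end{proof}

\section{The strict inequality}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
\emph{Step 1. Choice of the point and the scales.}
Parametrize $\sigma$ by arclength. By \eqref{eq:k} and Theorem~\ref{thm:space}, the function $s\mapsto\int|\sigma'(s)-\sigma'(t)|^2|s-t|^{-2}dt$ is integrable. So this function and its Hardy--Littlewood maximal function are finite almost everywhere. Choose $x_0=\sigma(s_0)$ such that both are finite at $s_0$ and $V:=V_\sigma(x_0)<0$. Use oriented normal coordinates at $x_0$ in which $\sigma'(s_0)=e$.

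For small $\rho>0$ we multiply all distances in $M$ by $1/\rho$, which does not change $E_M$. We then work in the coordinates given by $\Phi_\rho$. Near the origin write $\sigma(t)=te+\zeta(t)$ with $\zeta(0)=0$, where $t$ is now Euclidean arclength in these coordinates. The old and new unit tangents are related by a smooth map, and the two unscaled arclength parameters by a bilipschitz map. So the choice of $s_0$ and scaling give
\begin{equation}\label{eq:scaled}
\int_{-1}^1\frac{|\zeta'|^2}{u^2}\,du=o(\rho),\qquad\sup_{r\le1}\fint_{-r}^rW\le C_1\rho,\qquad|\zeta(t)|\le C\sqrt\rho\,|t|^{3/2}\quad\text{for }|t|\le\frac1{C\rho}.
\end{equation}

Fix a constant $\Theta\ge C_1$, to be specified at the end, and put
\[
\eps:=\Theta\rho .
\]
Then \eqref{eq:good} holds with $\omega\to0$ as $\rho\to0$. Below, the constants in $O(\rho^2)$ do not depend on $\Theta$, whereas the terms $o(\rho^2)$ may.

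Let $\Gamma_\pm$ be obtained from $\sigma$ by replacing $\alpha:=\sigma([-1,1])$ with the arc $\g_\pm$ of Proposition~\ref{prop:insert}. Only the subarc $\alpha_0:=\sigma(\phi([-\frac14,\frac14]))$ is changed, and it is changed within $B_{1/2}$. For small $\rho$ the set $\sigma\setminus\alpha$ lies outside $B_{9/10}$. Hence the $\Gamma_\pm$ are knots, and they are bilipschitz uniformly in $\rho$.

\emph{Step 2. The knot class.}
Extend the normal coordinates near $x_0$ to a diffeomorphism from the complement of a point off $\sigma$ onto $\R^3$. Fix a small $\theta>0$ and let $r(s):=\theta\min\{\eps+|s|,\frac14\}$. On the intervals $[s-Ar(s),s+Ar(s)]$ with $|s|\le\frac34$, the oscillation of $\eta_\pm'$ is $O(\theta)$. On the same intervals, the mean of $|\g_\pm'-\eta_\pm'|^2$ and the variances of $\g_\pm'-\eta_\pm'$ on all subintervals tend to zero with $\rho$. This follows from \eqref{eq:close}, \eqref{eq:tau}, and the bound $\Var_Jb_\pm\le C\eps$. On the remaining intervals the curve is unchanged, so its variances also tend to zero.

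Thus Lemma~\ref{lem:mollify} applies to $\Gamma_\pm$ with radius $r$, and to $\sigma$ with radius $\theta/4$. The two mollified knots coincide outside $B_{5/8}$. For parameters of modulus at most $\frac34$ they are $O(\theta)$-close in the Lipschitz norm to $\eta_\pm$ and to the line $\R e$, respectively. If $\theta$ is small, it follows that
\[
[\Gamma_\pm]=[\sigma]\#\K .
\]

\emph{Step 3. The outer potential.}
We compare $U(x):=\int_{\sigma\setminus\alpha}d(x,y)^{-2}dy$ with $U_0(x):=\int_{|t|>1}|x-te|^{-2}dt$. We claim that
\begin{equation}\label{eq:U}
U(0)=U_0(0)+\rho V+o(\rho),\qquad\Lip(U-U_0)\le C\sqrt\rho\quad\text{on }B_{1/2}.
\end{equation}
The rescaled metric differs from the Euclidean one by $O(\rho^2|y|^2)$ at the point $y$. So the two halves of $\alpha$ have lengths $\ell_\pm=1+O(\rho^2)$. In the rescaled metric,
\[
U(0)=\int_{\sigma\setminus\alpha}\Big(\frac1{d(x_0,y)^2}-\frac1{D(x_0,y)^2}\Big)dy+\frac1{\ell_+}+\frac1{\ell_-}-\frac4{|\sigma|}=2+\rho V+o(\rho).
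\]
Since $U_0(0)=2$, this proves the first assertion.

For the second, let $x\in B_{1/2}$ and $1\le|t|\le\rho^{-1/4}$. By \eqref{eq:scaled} and the smooth dependence of the distance on the metric, the $x$-gradients of the two integrands differ by at most $C|t|^{-3}(\sqrt{\rho|t|}+\rho^2t^2)$. This integrates to $O(\sqrt\rho)$. Because $\sigma$ is bilipschitz, the remaining parts of $U$ and $U_0$ have Lipschitz constants at most $C\int_{\rho^{-1/4}}^\infty t^{-3}dt\le C\sqrt\rho$. This proves \eqref{eq:U}.

\emph{Step 4. The energy balance.}
Let $\tilde\alpha_0:=\g_\pm([-\frac14,\frac14])$. The map $\phi$ collapses an interval of length $m$ to $0$. With \eqref{eq:close} we therefore obtain
\[
\int_{\tilde\alpha_0}U-\int_{\alpha_0}U=mU(0)+\int_{-1/4}^{1/4}\big(U(\eta_\pm+\zeta\circ\phi)-U(\phi e+\zeta\circ\phi)\big)ds+O(\rho^2)+o(\rho^2).
\]
Here the term $O(\rho^2)$ accounts for the Riemannian line element. The function $U_0$ is smooth on $B_{1/2}$ and invariant under $Q$. By \eqref{eq:U}, $|\zeta|\le C\sqrt\rho$, and Lemma~\ref{lem:model}(d), the last integral differs from
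\[
G:=\int_{-1/4}^{1/4}\big(U_0(\eta)-U_0(\phi e)\big)ds
\]
by at most $C\sqrt\rho\int|\eta-\phi e|\le C\sqrt\rho\,\eps^2|\log\eps|=o(\rho^2)$.

Up to errors $O(\rho^2)+o(\rho^2)$, the arcs $\alpha$ and $\g_\pm$ have lengths $2$ and $2+m$. By Lemma~\ref{lem:small}, their energies in $M$ differ from their Euclidean energies by $O(\rho^2)$. So \eqref{eq:replace}, \eqref{eq:insert}, and \eqref{eq:U} give
\begin{align*}
\tfrac12\big(E_M(\Gamma_+)+E_M(\Gamma_-)\big)-E_M(\sigma)
&\le\Big\{E(\eta|_I)-2\log\big(1+\tfrac m2\big)+2mU_0(0)+2G\Big\}\\
&\qquad+2m\rho V+C_2\rho^2+o(\rho^2),
\end{align*}
with $C_2$ independent of $\Theta$. By \eqref{eq:replace} for the line $\R e$, the expression in braces equals $E(\eta)$, which is at most $\En(\K)-4+C\eps^4$. Finally $m\ge\Theta\rho/C$ and $V<0$. Choose $\Theta$ so large that $2m\rho V\le-(C_2+1)\rho^2$. Then for small $\rho$ one of the two knots satisfies
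\[
E_M(\Gamma_\pm)\le E_M(\sigma)+\En(\K)-4-\tfrac12\rho^2 .\qedhere
\]
\end{proof}

\section{Existence and non-existence of minimizers}\label{sec:proofs}

We first determine the energy levels at which compactness can fail.

\begin{proposition}[Cost of degeneration]\label{prop:cost}
Let $\K$ be prime or trivial, and let $\g_n:\R/\Z\to M$ be constant speed knots of class $\K$ with $E_M(\g_n)\to E_\infty<\infty$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[\rm (i)] $\g_n$ converges uniformly to a knot $\sigma$ of class $\K$, and $E_\infty\ge E_M(\sigma)$.
\item[\rm (ii)] $\K$ is prime, $\g_n$ converges uniformly to an unknot $\sigma$, and $E_\infty\ge E_M(\sigma)+\En(\K)-4$.
\item[\rm (iii)] $\g_n$ shrinks to a point, and $E_\infty\ge\En(\K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On pairs with $D\ge2\diam M$ the integrand in \eqref{eq:energy} is at least $\frac34(\diam M)^{-2}$. So the lengths $L_n$ of the $\g_n$ are bounded. By \eqref{eq:k} their M\"obius energies in $\R^N$ are bounded too. We may assume that $L_n\to L$ and that $\g_n\to\sigma$ uniformly. Let $\Psi$ be an orientation preserving diffeomorphism from the complement of a point off $\sigma$ onto $\R^3$. By Theorem~\ref{thm:space} the knots $\Psi\circ\g_n$ have bounded energy.

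\emph{Case 1: $L>0$.}
By Theorem~\ref{thm:space}, $\g_n'\to\sigma'$ in $L^2$, and $\sigma$ is a knot of constant speed $L$. If $[\sigma]=\K$, Fatou's lemma gives (i).

Otherwise apply Lemma~\ref{lem:loss} and Proposition~\ref{prop:bubble} to the constant speed parametrizations of $\Psi\circ\g_n$. Then $\K$ is prime and $\sigma$ is trivial. Blow up the $\g_n$ in $\R^N$ at the corresponding points and at the scales $\epsilon_n$. The arclength parametrized blow-ups subconverge locally uniformly, with tangents converging in $L^2_{\rm loc}$. Their limit $\tilde\eta$ is the image of $\eta$ under a linear isomorphism onto a tangent space of $M$. Theorem~\ref{thm:fhw}(i) shows that $E(\tilde\eta)\ge\En(\K)-4$.

For fixed $R$ and large $n$, the pairs with $D\ge1/R$ are disjoint from the pairs within arclength $R\epsilon_n$ of the blow-up point. Apply Fatou's lemma to both sets and let $R\to\infty$. This gives
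\begin{equation}\label{eq:split}
\liminf_{n\to\infty}E(\g_n)\ge E(\sigma)+E(\tilde\eta)\ge E(\sigma)+\En(\K)-4 .
\end{equation}
The integrals of $k$ in \eqref{eq:k} converge by dominated convergence, so (ii) follows.

\emph{Case 2: $L=0$.}
Now $E(\g_n)\to E_\infty$ by \eqref{eq:k}. The curves $L_n^{-1}(\g_n-\g_n(0))$ subconverge to a knot $\sigma_0$ in a tangent space of $M$. Repeat the argument of Case~1 for these curves and for $L_n^{-1}(\Psi\circ\g_n-\Psi(\g_n(0)))$. If $[\sigma_0]=\K$, then $E_\infty\ge E(\sigma_0)\ge\En(\K)$. Otherwise \eqref{eq:split} holds with $\sigma_0$ in place of $\sigma$, and $E(\sigma_0)\ge4$. In both cases we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:cost} to a minimizing sequence. If $\K=\Un$, then (ii) does not occur, and (iii) is excluded by Lemma~\ref{lem:circle}. So there is an unknot $\sigma$ with $E_M(\sigma)=\En_M(\Un)<4$.

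Now let $\K$ be prime. Theorem~\ref{thm:strict}, applied to this unknot, yields
\[
\En_M(\K)<\En_M(\Un)+\En(\K)-4<\En(\K).
\]
The first inequality excludes (ii), and the two together exclude (iii). Hence (i) holds, and the limit is a minimizer in $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
In the Poincar\'e ball the line element is $2|dx|/(1-|x|^2)$, and
\begin{equation}\label{eq:poincare}
\sinh^2\frac{d(x,y)}2=\frac{|x-y|^2}{(1-|x|^2)(1-|y|^2)} .
\end{equation}
Parametrize a knot $\g$ by Euclidean arclength. Its hyperbolic speed is then Lipschitz continuous. Applying Lemma~\ref{lem:renorm} to both metrics, we find
\[
E_{\Hy^3}(\g)=E(\g)+\iint\Big(\frac{\sinh^2(d/2)}{(d/2)^2}-1\Big)\frac{ds\,dt}{|\g(s)-\g(t)|^2},\qquad d=d(\g(s),\g(t)).
\]
The last integral is finite and positive. Replace $\g$ by $c\g$ with $0<c\le1$. The energy $E(\g)$ and the measure $|\g(s)-\g(t)|^{-2}ds\,dt$ are scale-invariant. By \eqref{eq:poincare}, the distance $d$ decreases strictly to zero as $c$ decreases to zero. Therefore $E_{\Hy^3}(c\g)$ decreases strictly to $E(\g)$ whenever it is finite. Every Euclidean knot can be scaled into the unit ball, so both assertions follow.
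\end{proof}

\end{document}
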